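\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nil}{\mathcal{N}}
\DeclareMathOperator{\wt}{wt}

\title{\bf Fuchsian equations and intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that matrix elements of products
and iterates of intertwining operators among $C_1$-cofinite modules for a
vertex operator algebra satisfy differential equations with regular
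singular points. One residue identity and one application of the Hilbert
basis theorem produce, for any number of intertwining operators, a single
system which is regular at all of its singular points. Absolute convergence
then follows from one estimate. As applications we obtain the finiteness of
fusion rules, the convergence and extension property, and Huang's vertex
tensor categories. To exclude logarithms in these applications, we use the
complete reducibility hypothesis with the present meaning of ``generalized
module,'' and we state what remains unproved with the older meaning.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we simplify the proof of the main theorem of Huang's paper
\cite{H}. That theorem concerns $C_1$-cofinite modules for a vertex operator
algebra $V$. It says that matrix elements of products and iterates of
intertwining operators satisfy a system of linear differential equations,
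and that the system can be chosen so that any one prescribed singular point
is regular (Theorems 1.4, 1.6, 2.3 and 2.5 of \cite{H}). We prove it with no
additional hypothesis and with a stronger conclusion: one system is regular
at all the singular points. We then derive the applications to convergence
and to tensor categories.

The prototypes of these systems are the equations of Knizhnik and
Zamolodchikov \cite{KZ} and of Belavin, Polyakov and Zamolodchikov
\cite{BPZ}. In the tensor product theory of Huang and Lepowsky \cite{HL},
\cite{H1}, the associativity of intertwining operators is reduced to an
analytic statement, the convergence and extension property. Huang's theorem
is the general tool for verifying it. Nagatomo and Tsuchiya \cite{NT}
obtained related equations under stronger assumptions on $V$.

The proof in \cite{H} divides a tensor product of modules by four families
of relations, shows that the quotient is finitely generated, and then
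introduces a separate filtration for each singular point. Longer products
are shown to converge by induction on their length. The expansion at
$z_1=z_2$ is analyzed by means of the compatibility conditions of \cite{HL}
and \cite{H1}. The same method underlies the logarithmic version \cite{HLZ},
Tan's twisted version \cite{T}, and the version in \cite{H3}, where, as here,
the modules at $0$ and $\infty$ need not be $C_1$-cofinite. Miyamoto
\cite{Mi} treats two intertwining operators using two first-order Fuchsian
systems, normalized differently at $z_2=0$ and at $z_1=z_2$. Moriwaki
\cite{Mo} uses $D$-modules and a system of coordinates for each binary tree.

Our proof rests on three observations.
\begin{enumerate}
\item One relation is enough, the one given by the function
$x^{\wt u}/(x-z_i)$. It does not raise the weights at $0$ and $\infty$. After
a normalization, its coefficients at the other points are polynomials in the
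functions $z_j/(z_j-z_i)$, of degree at most the weight lost.
\item If these polynomials are homogenized before the Hilbert basis theorem
is applied, the resulting equation satisfies Fuchs' condition everywhere. No
singular point needs separate treatment.
\item The argument applies to every operator
$\sum_l\kappa_lz_l\,\partial/\partial z_l$. For $\kappa_l=l$, one equation
controls all the variables, so convergence needs no induction.
\end{enumerate}
In the applications, weak commutativity replaces the compatibility
conditions.

Several ingredients are borrowed. Reduction modulo $C_1$ goes back to Nahm
\cite{N}, and its combination with the Noetherian property is Huang's.
Functions like $x^{\wt u}/(x-z)$ define Zhu's algebra and the Frenkel--Zhu
bimodules \cite{FZ}. Our estimate is a form of the classical method of
majorants. The action of $V$ on a dual space in Section 3 is essentially that
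of the $Q(z)$-tensor product \cite{HL} and of Li's regular representations
\cite{Li}. Miyamoto \cite{Mi} also reads the expansion at $z_1=z_2$ as an
intertwining operator.

One assertion in the applications is not recovered in its literal form.
Theorems 3.5 and 3.7 of \cite{H} assume that generalized modules are
completely reducible. If this term allows Jordan blocks for $L(0)$, as it
does in \cite{HLZ} and later work, we prove both theorems in full. In
\cite{H}, however, $L(0)$ is diagonalizable on a generalized module. With
that meaning we prove all of Theorem 3.5 except the absence of logarithms.
For that clause, and hence for Theorem 3.7, we need one more condition. It
is automatic if $V$ is rational, or self-contragredient and of CFT type, but
we do not know whether it is automatic in general. The argument for this
clause in \cite{H} appears to have a gap (Remark \ref{gap}). The main theorem
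is not affected.

We use the basic theory of vertex operator algebras as in \cite{FHL} and
\cite{LL}, and Fuchs' theorem on ordinary differential equations. No result
of \cite{H} is used in Sections 1 and 2 or in the proofs of Theorems
\ref{fusion}, \ref{conv-ext} and \ref{tensor}.

Section 1 constructs the differential equations. Section 2 proves their
regularity and the convergence of products. Section 3 contains the
applications.

\section{Differential equations}

Let $V$ be a vertex operator algebra, and write
$Y(u,x)=\sum_ku_kx^{-k-1}$. Unless it is qualified, the word \emph{module}
means a discretely $\R$-graded $V$-module: the weights are real, and for each
$r$ the vectors of weight at most $r$ span a finite-dimensional space. A
module $W$ is \emph{$C_1$-cofinite} if the span $C_1(W)$ of the vectors
$u_{-1}w$ with $\wt u\ge1$ has finite codimension.

For each module $W$ fix a real lower bound $h_W$ for its weights. The
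\emph{degree} of a homogeneous vector $w$ is
\[
|w|=\lfloor\wt w-h_W\rfloor\in\N .
\]
The operator $u_k$ raises degrees by $\wt u-k-1$. The transpose $u_k^*$ of
the operator $u_k$ on the contragredient $W'$ acts on $W$ and lowers degrees
by the same amount. Since $C_1(W)$ is graded, it contains all homogeneous
vectors of large degree when $W$ is $C_1$-cofinite.

In Sections 1 and 2 we fix modules $W_0,\dots,W_{p+1}$, of which
$W_1,\dots,W_p$ are $C_1$-cofinite. For $w=w_0\otimes\dots\otimes w_{p+1}$
and $j\ge1$, let $u_k^{(j)}w$ be the result of applying $u_k$ to $w_j$. Let
$u_k^{(0)}w$ be the result of applying $u_k^*$ to $w_0$. Put
\[
R=\C\bigl[z_i^{\pm1},\,(z_i-z_j)^{-1}:1\le i\ne j\le p\bigr],\qquad
\partial_i=\partial/\partial z_i,\qquad z_{p+1}=0 .
\]
For $f(x)=x^m(x-z_i)^n$, with $m,n\in\Z$ and $1\le i\le p$, write
$\sum_kf_{0,k}x^k$ for its Laurent expansion at $\infty$ and
$\sum_kf_{j,k}(x-z_j)^k$ for its Laurent expansion at $z_j$, $1\le j\le p+1$.
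All these coefficients lie in $R$.

\begin{defn}
A \emph{correlator} is a linear map $F$ from $W_0\otimes\dots\otimes W_{p+1}$
to a module for the ring of differential operators
$R[\partial_1,\dots,\partial_p]$ such that
\begin{gather}
\partial_iF(w)=F\bigl(L(-1)^{(i)}w\bigr)\qquad(1\le i\le p),\label{der}\\
\sum_kf_{0,k}F\bigl(u_k^{(0)}w\bigr)
=\sum_{j=1}^{p+1}\sum_kf_{j,k}F\bigl(u_k^{(j)}w\bigr)\label{ward}
\end{gather}
for all $u\in V$ and all $f$ as above. The sums are finite.
\end{defn}

For composable intertwining operators among modules, with $\Y_1$ taking
values in $W_0'$, consider the product and, when $p=2$, the iterate
\begin{gather}
\langle w_0,\Y_1(w_1,z_1)\cdots\Y_p(w_p,z_p)w_{p+1}\rangle,\label{prod}\\
\langle w_0,\Y_1(\Y_2(w_1,z_1-z_2)w_2,z_2)w_3\rangle.\label{iter}
\end{gather}
For $a\in\R^p$ put $z^a=\prod_lz_l^{a_l}$ and $\nu(a)=\sum_lla_l$. If the
$w_l$ are homogeneous, the term of \eqref{prod} whose intermediate vectors
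have weights $\mu_1,\dots,\mu_{p-1}$ is a multiple of a monomial $z^a$ with
$\nu(a)=\mu_1+\dots+\mu_{p-1}+\mathrm{const}$. So \eqref{prod} lies in the
ring of series which, for each $\lambda$, have only finitely many terms with
$\nu(a)\le\lambda$. The ring $R$ acts on this ring by expansion in
$|z_1|>\dots>|z_p|>0$. The same holds for \eqref{iter}, with the exponent of
$z_1-z_2$ in place of $\nu$ and with expansion in $|z_2|>|z_1-z_2|>0$.

\begin{lemma}\label{corr}
The product \eqref{prod}, the products in any other order, and the iterate
\eqref{iter} are correlators.
\end{lemma}

\begin{proof}
Equation \eqref{der} is the $L(-1)$-derivative property, combined for the
iterate with the $L(-1)$-bracket formula. For a series $g=\sum_kg_kx^k$ put
$u[g]=\sum_kg_ku_k$. The Jacobi identity for an intertwining operator $\Y$
says that, for $g=x^m(x-z)^n$,
\begin{equation}\label{jac}
u[g_\infty]\,\Y(v,z)=\Y\bigl(u[g(z+x)]v,z\bigr)+\Y(v,z)\,u[g_0],
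\end{equation}
where $g_\infty$, $g_0$ and $g(z+x)$ are the expansions at $\infty$, $0$ and
$z$. The case $n=0$ is the commutator formula.

For a product, the left side of \eqref{ward} is obtained by inserting
$u[f_\infty]$ after $w_0$. Move this operator to the right. At $\Y_j$ with
$j\ne i$, the commutator formula, applied termwise, produces the $j$-th term
of \eqref{ward}. At $\Y_i$, equation \eqref{jac} produces the $i$-th term and
changes $f_\infty$ into $f_0$. What remains at the end is the term $j=p+1$.
Other orders differ only in the labelling.

For the iterate, expand $f$ in powers of $z_1-z_2$ and apply \eqref{jac}
termwise to $\Y_1$. This gives the terms $j=0,3$ and the operator
$u[f(z_2+x)]$ acting on $\Y_2(w_1,z_1-z_2)w_2$. Applying \eqref{jac} to
$\Y_2$, termwise in the expansion of $(z_2+x)^m$, gives the terms $j=1,2$.
In both computations each coefficient involves finitely many terms, because
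weights are bounded below.
\end{proof}

Let $q_{ji}=z_j/(z_j-z_i)$ for $1\le i\ne j\le p$. Let $Q_k\subset R$ be the
space of polynomials of degree at most $k$ in the $q_{ji}$. For $a\in\Z^p$, a
tensor $w$ of homogeneous vectors and a correlator $F$, put
\[
G_a(w)=z^az_1^{|w_1|}\cdots z_p^{|w_p|}F(w).
\]
We call $\sigma(w)=|w_1|+\dots+|w_p|$ the \emph{height} of the pair $(a,w)$,
and $|w_0|+|w_{p+1}|+\sum_l|a_l|$ its \emph{size}. By \eqref{der},
\begin{equation}\label{euler}
z_l\partial_lG_a(w)=(a_l+|w_l|)\,G_a(w)+G_a\bigl(L(-1)^{(l)}w\bigr).
\end{equation}

\begin{lemma}\label{reduce}
For each $\rho$ there are finitely many pairs $(a^\beta,w^\beta)$ of size at
most $\rho$ with the following property. Write
$G_\beta=G_{a^\beta}(w^\beta)$. For every pair $(a,w)$ of size at most $\rho$
there are $c_\beta\in Q_{\sigma(w)}$ such that
$G_a(w)=\sum_\beta c_\beta G_\beta$ for all correlators.
\end{lemma}

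\begin{proof}
Choose $M$ so that $C_1(W_i)$ contains all homogeneous vectors of degree
greater than $M$, for $1\le i\le p$. Fix homogeneous bases of the modules.
Take all pairs of size at most $\rho$ in which $w$ is a tensor of basis
vectors with $|w_1|,\dots,|w_p|\le M$. There are finitely many, and the claim
holds whenever $|w_1|,\dots,|w_p|\le M$.

We use induction on the height. By linearity it remains to treat a pair
$(a,u_{-1}^{(i)}w)$, where $1\le i\le p$ and $\wt u=d\ge1$. Its height is
$\sigma=\sigma(w)+d$. The expansions of $f=x^d/(x-z_i)$ at $\infty$, $0$,
$z_i$ and $z_j$ ($1\le j\le p$, $j\ne i$) are, respectively,
\begin{gather*}
\sum_{n\ge0}z_i^nx^{d-1-n},\qquad-\sum_{n\ge1}z_i^{-n}x^{d-1+n},\\
\sum_{k=0}^d\binom dkz_i^{d-k}(x-z_i)^{k-1},\qquad
\sum_{k\ge0}z_j^{d-1-k}P_k(q_{ji})(x-z_j)^k .
\end{gather*}
Here $P_k(q)$ is the coefficient of $s^k$ in $q(1+s)^d/(1+qs)$, as one sees
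by putting $x=z_j(1+s)$. It is a polynomial of degree at most $k+1$. Multiply
\eqref{ward} by $z^a\prod_{l=1}^pz_l^{|w_l|}$. With $e_i$ the $i$-th basis
vector of $\Z^p$, we get
\begin{align*}
G_a\bigl(u_{-1}^{(i)}w\bigr)
={}&\sum_{n\ge0}G_{a+ne_i}\bigl(u_{d-1-n}^{(0)}w\bigr)
+\sum_{n\ge1}G_{a-ne_i}\bigl(u_{d-1+n}^{(p+1)}w\bigr)\\
&-\sum_{k=1}^d\binom dkG_a\bigl(u_{k-1}^{(i)}w\bigr)
-\sum_{\substack{1\le j\le p\\ j\ne i}}\ \sum_{k\ge0}
P_k(q_{ji})\,G_a\bigl(u_k^{(j)}w\bigr).
\end{align*}
In the first two sums $|w_0|$ or $|w_{p+1}|$ drops by $n$, while $|a_i|$
grows by at most $n$. So all pairs on the right have size at most $\rho$. The
heights in the four sums are $\sigma-d$, $\sigma-d$, $\sigma-k$ and
$\sigma-(k+1)$, all less than $\sigma$. The coefficients are constant in the
first three sums and lie in $Q_{k+1}$ in the last. The induction hypothesis
now gives the claim.
\end{proof}

\begin{prop}\label{theta}
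Let $\theta=\sum_l\kappa_lz_l\partial_l$ with $\kappa_l\in\C$. For every
$w\in W_0\otimes\dots\otimes W_{p+1}$ there are $m\ge1$ and $c_k\in Q_k$ such
that, for all correlators $F$, the element $\varphi=F(w)$ satisfies
\begin{equation}\label{main-eq}
\theta^m\varphi=\sum_{k=1}^mc_k\,\theta^{m-k}\varphi .
\end{equation}
\end{prop}

\begin{proof}
For a tensor $w$ of homogeneous vectors, $F(w)=G_a(w)$ with $a_l=-|w_l|$. So
in general $\varphi$ is a finite sum of terms $G_a(w')$, say of size at most
$\rho$ and height at most $\sigma$. By \eqref{euler}, $\theta^k\varphi$ is a
$\C$-linear combination of terms of size at most $\rho$ and height at most
$\sigma+k$. By Lemma \ref{reduce},
\[
\theta^k\varphi=\sum_\beta c_{k\beta}G_\beta,\qquad c_{k\beta}\in Q_{\sigma+k},
\]
with $c_{k\beta}$ independent of $F$.

Choose homogeneous polynomials $C_{k\beta}$ of degree $\sigma+k$ in
indeterminates $X_0,X_{ji}$ which become $c_{k\beta}$ when $X_0=1$ and
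$X_{ji}=q_{ji}$. The vectors $C_k=(C_{k\beta})_\beta$ lie in a free module of
finite rank over $\C[X_0,X_{ji}]$. By the Hilbert basis theorem, there are
$m\ge1$ and polynomials $B_k$ with
\[
C_m=\sum_{k=1}^mB_kC_{m-k}.
\]
Taking components of degree $\sigma+m$, we may assume that $B_k$ is
homogeneous of degree $k$. Now put $X_0=1$ and $X_{ji}=q_{ji}$.
\end{proof}

\begin{thm}\label{system}
For every $w\in W_0\otimes\dots\otimes W_{p+1}$ there are $m_l\ge1$ and
$a_{k,l}\in z_l^{-k}Q_k\subset R$ such that every product \eqref{prod}, in any
order, and every iterate \eqref{iter} satisfies the expansion in its own
region of the system
\begin{equation}\label{sys}
\frac{\partial^{m_l}\varphi}{\partial z_l^{m_l}}
+\sum_{k=1}^{m_l}a_{k,l}\frac{\partial^{m_l-k}\varphi}{\partial z_l^{m_l-k}}=0,
\qquad l=1,\dots,p.
\end{equation}
The system does not depend on the intertwining operators or on the
intermediate modules.
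\end{thm}

\begin{proof}
Apply Lemma \ref{corr}, and Proposition \ref{theta} with
$\theta=z_l\partial_l$. The operator $\theta^n$ is $z_l^n\partial_l^n$ plus a
$\C$-linear combination of the $z_l^j\partial_l^j$ with $j<n$. So
\eqref{main-eq} reads
$z_l^m\partial_l^m\varphi+\sum_kb_kz_l^{m-k}\partial_l^{m-k}\varphi=0$ with
$b_k\in Q_k$. Divide by $z_l^m$.
\end{proof}

\section{Regularity and convergence}

The regularity can be read off from the coefficients.

\begin{thm}\label{regular}
All the singular points $z_i=0$, $z_i=\infty$ and $z_i=z_j$ of the system
\eqref{sys} are regular. When $p=2$, so are $z_2^{-1}(z_1-z_2)=0$ and
$z_1^{-1}(z_1-z_2)=0$.
\end{thm}

\begin{proof}
An element of $Q_k$ has a pole of order at most $k$ along $z_i=z_j$ and no
pole along $z_i=0$ or $z_i=\infty$. Hence $a_{k,l}$ has a pole of order at
most $k$ along $z_i=z_j$ and along $z_l=0$, and it is $O(z_l^{-k})$ at
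$z_l=\infty$. It has no pole along $z_i=0$ or $z_i=\infty$ for $i\ne l$.
These are Fuchs' conditions.

For $p=2$ put $y=z_2^{-1}(z_1-z_2)$. Then $q_{12}=1+y^{-1}$ and
$q_{21}=-y^{-1}$. With the other variable held fixed, $z_1\partial_1$ and
$z_2\partial_2$ become $\pm(1+y)\,d/dy$. So each of the two equations, in the
form \eqref{main-eq}, is an ordinary differential equation in $y$, and $c_k$
is a polynomial of degree at most $k$ in $y^{-1}$. Its only possible singular
point in $|y|<1$ is $y=0$, and this point is regular. Finally,
$z_1^{-1}(z_1-z_2)=y/(1+y)$ is another local coordinate at $y=0$.
\end{proof}

Theorems \ref{system} and \ref{regular} contain Theorems 1.4, 1.6, 2.3 and
2.5 of \cite{H}.

\begin{thm}\label{conv}
The product \eqref{prod} converges absolutely and locally uniformly in
$|z_1|>\dots>|z_p|>0$. Its sum can be continued analytically along every
path in the region given by $z_i\ne0$ and $z_i\ne z_j$ for $i\ne j$.
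\end{thm}

\begin{proof}
Write the product as $\varphi=\sum_a\varphi_az^a$. We use \eqref{main-eq} with
$\theta=\sum_llz_l\partial_l$, so that $\theta z^a=\nu(a)z^a$. Fix
$r_1>\dots>r_p>0$, and for a series $\psi=\sum_a\psi_az^a$ put
\[
\|\psi\|_\lambda=\sum_{\nu(a)\le\lambda}|\psi_a|\,r^a .
\]
The expansions of the $q_{ji}$ converge absolutely at $r$ and contain only
monomials with $\nu\ge0$. So there is a constant $C$ with
$\|c_k\psi\|_\lambda\le C\|\psi\|_\lambda$ for all $k$, $\psi$ and $\lambda$.
Then \eqref{main-eq} gives
\[
\sum_{\nu(a)\le\lambda}
\Bigl(|\nu(a)|^m-C\sum_{k=1}^m|\nu(a)|^{m-k}\Bigr)|\varphi_a|\,r^a\le0 .
\]
The factor in parentheses is at least $1$ when $\nu(a)$ is large, and thus
for all but finitely many terms of $\varphi$. Therefore $\|\varphi\|_\lambda$
is bounded independently of $\lambda$. The convergence is locally uniform,
because on a box of radii each $r^a$ is largest at a vertex. In particular,
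the identities of Section 1 hold for the sums of the series.

For $\rho$ large, Lemma \ref{reduce} expresses $\varphi$ as an $R$-linear
combination of the $G_\beta$. Together with \eqref{euler}, it also shows that
the vector $\Phi=(G_\beta)_\beta$ satisfies $\partial_l\Phi=A_l\Phi$ for
matrices $A_l$ over $R$. Consider a ball on which the $A_l$ are holomorphic,
and a solution near its center. Solving a linear ordinary differential
equation along each radius extends the solution holomorphically to the ball,
and the extension satisfies the system by the identity theorem. A chain of
such balls gives the continuation along any path.
\end{proof}

\section{Applications}

We first show how to pass from bounded to arbitrary degrees at $0$ and
$\infty$. Let $W_0$ and $W_3$ be $C_1$-cofinite modules and put
$T=W_0\otimes W_3$. For $f=x^m(x-1)^n$, with expansions
$\sum_kf_k^\infty x^k$ at $\infty$ and $\sum_kf_k^0x^k$ at $0$, define an
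operator on $T$ by
\[
u(f)=\sum_kf_k^\infty\,u_k^*\otimes1-\sum_kf_k^0\,1\otimes u_k .
\]
Call it \emph{admissible} if $u$ is homogeneous and $n=\wt u-1$. Choose $M$
so that $C_1(W_0)$ and $C_1(W_3)$ contain all homogeneous vectors of degree
greater than $M$. Let $D_i\subset W_i$ be the span of the vectors of degree
at most $M$, and put $D=D_0\otimes D_3$.

\begin{lemma}\label{generate}
A subspace $U$ of $T$ which contains $D$ and is stable under the admissible
operators is equal to $T$.
\end{lemma}

\begin{proof}
Let $\wt u=d\ge1$ and $f=x^{-1}(x-1)^{d-1}$. Then $u(f)(w_0\otimes w_3)$ is
$\pm w_0\otimes u_{-1}w_3$ plus multiples of $w_0\otimes u_kw_3$ with $k\ge0$
and of $u_k^*w_0\otimes w_3$ with $k\le d-2$. In these other terms the degree
in $W_0$ has not increased, and the degree in $W_3$ is less than
$|w_3|+d$. Induction on the degree in $W_3$ gives $D_0\otimes W_3\subset U$.

Let $X=\{w_0:w_0\otimes W_3\subset U\}$ and let $w_0\in X$. For $u$ of any
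weight $d$ and $k\in\Z$, take $f=x^{k-d+1}(x-1)^{d-1}$. We find that
$u_k^*w_0+\sum_{l<k}f_l^\infty u_l^*w_0\in X$. Since $u_k^*w_0=0$ for
$k\ll0$, induction on $k$ gives $u_k^*w_0\in X$. By the definition of the
contragredient module \cite[Sections 5.2, 5.3]{FHL}, the operators $u_k^*$
and the operators $u_k$ on $W_0$ have the same linear span. So $X$ is a
submodule. It contains $D_0$, which generates $W_0$.
\end{proof}

\begin{thm}\label{fusion}
If $W_0$, $W_1$ and $W_3$ are $C_1$-cofinite, the space of intertwining
operators of type $\binom{W_0'}{W_1\,W_3}$ is finite-dimensional.
\end{thm}

\begin{proof}
Apply Lemma \ref{reduce}, with $p=1$ and $\rho=2M$, to
$F=\langle w_0,\Y(w_1,z_1)w_3\rangle$. Suppose that the finitely many
$G_\beta$ vanish at $z_1=1$. Let $U$ be the space of $t\in T$ for which $F$
vanishes at $z_1=1$ for all $w_1$. It contains $D$, and it is stable under
all $u(f)$ by \eqref{ward}. So $U=T$. As $F$ is a monomial in $z_1$ on
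homogeneous vectors, $\Y=0$. Hence the linear map
$\Y\mapsto(G_\beta|_{z_1=1})_\beta$ is injective.
\end{proof}

Now let $p=2$, let $W_0,\dots,W_3$ be $C_1$-cofinite, and fix a product
\eqref{prod}. For $t=w_0\otimes w_3$ and $0<y<1$, let $g(t,w_1,w_2)$ be its
value at $z_1=1+y$, $z_2=1$, computed with real logarithms. We extend $g$
linearly in $t\in T$. For homogeneous vectors and $2z_2>z_1>z_2>0$, the
product equals
\begin{equation}\label{scale}
z_2^{\wt w_0-\wt w_1-\wt w_2-\wt w_3}\,g(t,w_1,w_2),\qquad
y=z_2^{-1}(z_1-z_2).
\end{equation}
For $f=x^m(x-1)^n$, equation \eqref{ward} becomes
\begin{equation}\label{ward2}
g\bigl(u(f)t,w_1,w_2\bigr)
=\sum_kf_{1,k}\,g(t,u_kw_1,w_2)+\sum_kf_{2,k}\,g(t,w_1,u_kw_2).
\end{equation}
Let $\Oo$ be the ring of holomorphic functions on $|y|<1$.

\begin{prop}\label{expand}
There are $K\in\N$ and $\tau_1,\dots,\tau_j\in\C$, distinct modulo $\Z$, such
that for all $t\in T$ and all homogeneous $w_1$, $w_2$,
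\begin{equation}\label{expansion}
g(t,w_1,w_2)=\sum_{i=1}^j\sum_{k=0}^K
y^{\tau_i-|w_1|-|w_2|}(\log y)^k\,\phi_{i,k}(y)
\quad\text{with }\phi_{i,k}\in\Oo .
\end{equation}
\end{prop}

\begin{proof}
By the proof of Theorem \ref{regular}, each $g(t,w_1,w_2)$ solves an equation
whose only singular point in $|y|<1$ is a regular one at $0$. Fuchs' theorem
\cite[Chapter 4]{CL} says that such a solution is a finite sum of functions
$y^s(\log y)^k\phi(y)$ with $\phi\in\Oo$. So we can choose $K$ and the
$\tau_i$ such that
\[
\mathcal S=\sum_{i=1}^j\sum_{k=0}^Ky^{\tau_i}(\log y)^k\Oo
\]
contains the finitely many functions $G_\beta(1+y,1)$ of Lemma \ref{reduce}
for $\rho=2M$. Let $U$ be the space of $t$ such that
$y^{|w_1|+|w_2|}g(t,w_1,w_2)\in\mathcal S$ for all homogeneous $w_1$, $w_2$.
Since $y^\sigma Q_\sigma\subset\Oo$ and $1+y$ is a unit of $\Oo$, Lemma
\ref{reduce} gives $D\subset U$.

If $u(f)$ is admissible and $\wt u=d$, then $f$ has order $d-1$ at $x=1$. So
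$f_{1,k}$ and $f_{2,k}$ lie in $y^{d-1-k}\Oo$, while $u_k$ raises degrees by
$d-1-k$. By \eqref{ward2}, $U$ is stable under $u(f)$. Lemma \ref{generate}
gives $U=T$.
\end{proof}

The functions $y^{\tau_i}(\log y)^k$ are linearly independent over $\Oo$, so
the $\phi_{i,k}$ are unique. Expanding them, we can write
$g(\,\cdot\,,w_1,w_2)$ as a series
\[
\Y(w_1,y)w_2=\sum_{s,k}\lambda_{s,k}(w_1,w_2)\,y^s(\log y)^k
\]
with coefficients in the dual space $T^*$. Let $H\subset T^*$ be the span of
all these coefficients. Let $u_n$ act on $T^*$ as the transpose of
$u((x-1)^n)$.

Following \cite{H}, we call a weak module \emph{generalized} if it is the
direct sum of the eigenspaces of $L(0)$. We call it \emph{logarithmic} if it
is the direct sum of the generalized eigenspaces. (In \cite{HLZ} and later
work, ``generalized'' has this second meaning.) On a logarithmic module the
nilpotent part $\Nil$ of $L(0)$ is a module map.

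\begin{prop}\label{module}
The space $H$ is a logarithmic module. For homogeneous $w_1$, $w_2$ and
$h=\wt w_1+\wt w_2+s$,
\begin{equation}\label{L0}
(L(0)-h)\,\lambda_{s,k}(w_1,w_2)=(k+1)\,\lambda_{s,k+1}(w_1,w_2).
\end{equation}
\end{prop}

\begin{proof}
For $f=(x-1)^n$, equation \eqref{ward2} is the commutator formula
\begin{equation}\label{comm}
u_n\Y(w_1,y)w_2-\Y(w_1,y)u_nw_2
=\sum_{k\ge0}\binom nky^{n-k}\,\Y(u_kw_1,y)w_2 .
\end{equation}
It shows that $H$ is stable under the $u_n$ and that $Y(\mathbf 1,x)=1$ on
$H$. For $u=\omega$ and $n=1$, together with \eqref{der}, it gives
\eqref{L0}. Thus $H$ is the sum of the generalized eigenspaces of $L(0)$. By
\eqref{comm}, $u_n$ changes $h$ into $h+\wt u-n-1$. By \eqref{expansion}, the
real part of $h$ is bounded below. So each vector of $H$ is killed by $u_n$
for large $n$.

It remains to check the Jacobi identity, since the Virasoro axioms follow
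from it \cite[Section 4.1]{LL}. If $u_kw_1=0$ for $k\ge L$, then \eqref{comm}
gives weak commutativity:
\begin{equation}\label{weak}
(x-y)^LY(u,x)\Y(w_1,y)w=(x-y)^L\Y(w_1,y)Y(u,x)w
\quad\text{for all }w\in W_2 .
\end{equation}
Fix $u,v\in V$ and a power of $x_0$. Let $J(x_1,x_2)$ be the coefficient of
this power in the difference of the two sides of the Jacobi identity for $u$
and $v$. It is built from $Y(u,x_1)Y(v,x_2)$, $Y(v,x_2)Y(u,x_1)$ and finitely
many $Y(u_nv,x_2)$. Choose $L$ so that \eqref{weak} holds for $u$, for $v$
and for these $u_nv$, and put $P=(x_1-y)^L(x_2-y)^L$. Then
\[
P\,J(x_1,x_2)\,\Y(w_1,y)w_2=P\,\Y(w_1,y)\,J(x_1,x_2)w_2=0,
\]
because $W_2$ is a module. By \eqref{expansion}, the series $\Y(w_1,y)w_2$ is
lower truncated in $y$, and $P$ is invertible in
$\C[x_1^{\pm1},x_2^{\pm1}][[y]]$. So $P$ can be cancelled, and $J$ vanishes
on $H$.
\end{proof}

\begin{defn}[\cite{H1}]\label{cep}
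The \emph{convergence and extension property} holds for $V$ if, for any two
composable intertwining operators among $\C$-graded modules, there is
$N\in\Z$ with the following property. For all homogeneous $w_0,\dots,w_3$,
the product \eqref{prod} converges absolutely in $|z_1|>|z_2|>0$ and extends
analytically to $|z_2|>|z_1-z_2|>0$ as a finite sum
\[
\sum_iz_2^{r_i}(z_1-z_2)^{s_i}\,\phi_i\Bigl(\frac{z_1-z_2}{z_2}\Bigr),
\]
where $\phi_i\in\Oo$, $r_i,s_i\in\R$ and $\wt w_1+\wt w_2+s_i>N$.
\end{defn}

Consider the following conditions on $V$. The first three are those of
\cite[Theorem 3.5]{H}.
\begin{enumerate}
\item Generalized modules are direct sums of irreducible $\C$-graded modules.
\item The irreducible $\C$-graded modules form finitely many isomorphism
classes, and their weights are real.
\item The irreducible modules are $C_1$-cofinite.
\item $\Nil=0$ on each logarithmic module which is an extension of an
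irreducible module by itself.
\end{enumerate}
Condition 4 is part of Condition 1 when ``generalized'' has the meaning of
\cite{HLZ}. It also holds when $V$ is rational, that is, when all
$\N$-gradable weak modules are completely reducible.

\begin{thm}\label{conv-ext}
Assume Conditions 1--3. Then all $\C$-graded modules are discretely
$\R$-graded and $C_1$-cofinite, and Theorem \ref{conv} applies to all
products of intertwining operators. The convergence and extension property
holds, except that the terms in Definition \ref{cep} may carry powers of
$\log((z_1-z_2)/z_2)$. If Condition 4 also holds, no logarithms occur.
\end{thm}

\begin{proof}
A $\C$-graded module has finite-dimensional weight spaces, so by Conditions 1
and 2 it is a finite direct sum of irreducible modules. With Condition 3,
this gives the first assertions.

The extension is given by \eqref{scale} and \eqref{expansion}. For $N$ we can
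take any integer less than $h_{W_1}+h_{W_2}+\min_i\mathrm{Re}\,\tau_i$. The
kernel of $\Nil$ in $H$ is a generalized module, and it meets every nonzero
generalized eigenspace of $L(0)$. By Conditions 1 and 2, all eigenvalues of
$L(0)$ on $H$ are therefore real. By \eqref{L0}, only real exponents occur in
\eqref{expansion}.

If a logarithm occurs, then $\Nil\ne0$ on $H$ by \eqref{L0}. By Condition 1
we can write $\ker\Nil=X\oplus X^c$, where $X$ is an irreducible submodule of
$\Nil(\ker\Nil^2)$. Then $\Nil^{-1}(X)/X^c$ is an extension of $X$ by itself
on which $\Nil\ne0$. This contradicts Condition 4.
\end{proof}

\begin{thm}\label{tensor}
Under Conditions 1--4, the $V$-modules form a vertex tensor category, and in
particular a braided tensor category. The direct sum of a set of
representatives of the irreducible modules is an intertwining operator
algebra.
\end{thm}

\begin{proof}
The tensor product theory \cite{HL}, \cite{H1}, \cite{H2}, which precedes
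\cite{H} and is invoked there in the same way, gives these conclusions under
the following hypotheses:
\begin{enumerate}
\item[(a)] modules are completely reducible, and there are finitely many
irreducible ones, all with real weights;
\item[(b)] finitely generated lower-truncated generalized modules are modules;
\item[(c)] fusion rules are finite;
\item[(d)] the convergence and extension property holds, and products of any
number of intertwining operators converge and extend as in Theorem
\ref{conv}.
\end{enumerate}
Conditions 1 and 2 give (a) and (b). Theorem \ref{fusion} gives (c), and
Theorem \ref{conv-ext} gives (d).
\end{proof}

\begin{rema}\label{gap}
In \cite{H}, logarithms are said to be excluded by Conditions 1--3 alone. The
product $F$ is written there as $\sum_{k\le K}g_k\ell^k$, where
$\ell=\log(1-z_2/z_1)$. The function $g_{K-1}$ is expressed as a combination
of products of intertwining operators, with coefficients of the form
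$\lambda_1\ell+\lambda_2$. It is then inferred that $\lambda_1=0$, because
$g_{K-1}$ contains no $\ell$. But those products may themselves contain
$\ell$, and this is the point at issue. For $K=1$, the identity
$g_0=F-\ell g_1$ has exactly this form with $\lambda_1\ne0$. We therefore do
not see the contradiction claimed there.
\end{rema}

We end with a case in which Condition 4 follows from the other three. The
proof uses a recent rigidity theorem of McRae, which builds on \cite{EP} and
on logarithmic tensor category theory. Nothing above depends on it.

\begin{prop}
Suppose that $V_{(n)}=0$ for $n<0$, that $V_{(0)}=\C\mathbf 1$, and that
$V\cong V'$. Then Conditions 1--3 imply Condition 4.
\end{prop}

\begin{proof}
Theorem 1.4 of \cite{McR} states that, if $V$ is simple and
self-contragredient and the category $\mathcal C$ of $C_1$-cofinite
grading-restricted logarithmic modules is closed under contragredients, then
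$\mathcal C$ is a rigid abelian braided tensor category.

Our $V$ is simple, since it is completely reducible and
$V_{(0)}=\C\mathbf 1$. A simple logarithmic module has $\Nil=0$, so it is one
of the finitely many irreducible modules. Hence a grading-restricted
logarithmic module has finite length, bounded by the total dimension of its
weight spaces at the lowest weights of the irreducible modules. By Condition
3 it is $C_1$-cofinite. So $\mathcal C$ contains all such modules, and
McRae's theorem applies.

Let $0\to X\to E\to V\to0$ be exact in $\mathcal C$, with $X$ irreducible. If
$\Nil\ne0$ on $E$, then $\Nil$ induces an isomorphism $V\to X$. Let $v$ be a
lift of $\mathbf 1$ of generalized weight $0$, so that $L(0)v=\Nil v\ne0$. We
have $L(1)v=0$ and $L(-1)v\in X_{(1)}$. Also $L(1)V_{(1)}=0$, because
$V\cong V'$ and $L(-1)\mathbf 1=0$. So $2L(0)v=[L(1),L(-1)]v=0$, a
contradiction. Thus $\Nil=0$, and the sequence splits by Condition 1.

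It follows that the unit object $V$ is projective. By rigidity every object
is projective, so all extensions in $\mathcal C$ split.
\end{proof}

\begin{thebibliography}{McR}

\bibitem[BPZ]{BPZ} A.~Belavin, A.~Polyakov and A.~Zamolodchikov, Infinite
conformal symmetry in two-dimensional quantum field theory,
\emph{Nucl. Phys.} B241 (1984), 333--380.

\bibitem[CL]{CL} E.~Coddington and N.~Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem[EP]{EP} P.~Etingof and D.~Penneys, Rigidity of non-negligible
objects of moderate growth in semisimple braided categories, preprint, 2024.

\bibitem[FHL]{FHL} I.~Frenkel, Y.-Z.~Huang and J.~Lepowsky, On axiomatic
approaches to vertex operator algebras and modules,
\emph{Mem. Amer. Math. Soc.} 104 (1993), no.~494.

\bibitem[FZ]{FZ} I.~Frenkel and Y.~Zhu, Vertex operator algebras associated
to representations of affine and Virasoro algebras,
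\emph{Duke Math. J.} 66 (1992), 123--168.

\bibitem[H]{H} Y.-Z.~Huang, Differential equations and intertwining
operators, \emph{Commun. Contemp. Math.} 7 (2005), 375--400;
arXiv:math/0206206.

\bibitem[H1]{H1} Y.-Z.~Huang, A theory of tensor products for module
categories for a vertex operator algebra, IV,
\emph{J. Pure Appl. Algebra} 100 (1995), 173--216.

\bibitem[H2]{H2} Y.-Z.~Huang, Virasoro vertex operator algebras, the
(nonmeromorphic) operator product expansion and the tensor product theory,
\emph{J. Algebra} 182 (1996), 201--234; Generalized rationality and a
``Jacobi identity'' for intertwining operator algebras,
\emph{Selecta Math.} 6 (2000), 225--267.

\bibitem[H3]{H3} Y.-Z.~Huang, $C_1$-cofiniteness and vertex tensor
categories, arXiv:2509.20737.

\bibitem[HL]{HL} Y.-Z.~Huang and J.~Lepowsky, A theory of tensor products for
module categories for a vertex operator algebra, I, II,
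\emph{Selecta Math.} 1 (1995), 699--756, 757--786; III,
\emph{J. Pure Appl. Algebra} 100 (1995), 141--171; Tensor products of modules
for a vertex operator algebra and vertex tensor categories, in
\emph{Lie Theory and Geometry}, Birkh\"auser, 1994, 349--383.

\bibitem[HLZ]{HLZ} Y.-Z.~Huang, J.~Lepowsky and L.~Zhang, Logarithmic tensor
category theory, I and VII, arXiv:1012.4193 and arXiv:1110.1929.

\bibitem[KZ]{KZ} V.~Knizhnik and A.~Zamolodchikov, Current algebra and
Wess--Zumino model in two dimensions, \emph{Nucl. Phys.} B247 (1984),
83--103.

\bibitem[LL]{LL} J.~Lepowsky and H.~Li, \emph{Introduction to Vertex Operator
Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[Li]{Li} H.~Li, Regular representations of vertex operator algebras,
\emph{Commun. Contemp. Math.} 4 (2002), 639--683.

\bibitem[McR]{McR} R.~McRae, Rigidity for pivotal braided r-categories of
moderate growth and applications to vertex operator algebras,
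arXiv:2611.17732.

\bibitem[Mi]{Mi} M.~Miyamoto, Associativity of fusion products of
$C_1$-cofinite $\N$-gradable modules of vertex operator algebra,
arXiv:2105.01851.

\bibitem[Mo]{Mo} Y.~Moriwaki, Vertex operator algebra and parenthesized braid
operad, arXiv:2209.10443.

\bibitem[N]{N} W.~Nahm, Quasi-rational fusion products,
\emph{Int. J. Mod. Phys.} B8 (1994), 3693--3702.

\bibitem[NT]{NT} K.~Nagatomo and A.~Tsuchiya, Conformal field theories
associated to regular chiral vertex operator algebras, I,
\emph{Duke Math. J.} 128 (2005), 393--471.

\bibitem[T]{T} D.~Tan, Differential equations for twisted intertwining
operators in abelian orbifold conformal field theory, arXiv:2611.16391.

\end{thebibliography}

\end{document}
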